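\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}

\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{An Elementary Proof of Sarkar-Kumar's Formulas for Average Entanglement Entropies over the Bures-Hall Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar and Kumar conjectured, and Wei proved, that the Bures-Hall ensemble with subsystem dimensions $m\leq n$ has average purity
\begin{equation*}
\frac{2n(2n+m)-m^{2}+1}{2n(2mn-m^2+2)}
\end{equation*}
and average von Neumann entropy
\begin{equation*}
\psi_{0}\left(mn-\frac{m^2}{2}+1\right)-\psi_{0}\left(n+\frac{1}{2}\right),
\end{equation*}
with $\psi_{0}$ the digamma function. We give a short, self-contained proof of both formulas, valid for all real $n>m-1/2$. One Dirichlet integral expresses each spectral moment as a weighted sum of $m$ ratios of gamma functions. By a scaling argument the weights add up to one. Only two weights are nonzero for the purity, and only one for the von Neumann entropy. No correlation kernel or integrable lattice equation is needed, and there is no difference equation to solve.
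\end{abstract}

\maketitle

\section{Introduction and the Formulas}

Let $A$ and $B$ be quantum systems with Hilbert spaces $\mathcal{H}_{A}$ and $\mathcal{H}_{B}$ of dimensions $m\leq n$. Draw a vector $\ket{\psi}\in\mathcal{H}_{A}\otimes\mathcal{H}_{B}$ with independent standard complex Gaussian coordinates. Independently, draw an $m\times m$ unitary matrix $\mathbf{U}$ whose density with respect to Haar measure is proportional to $|\det(I_{m}+\mathbf{U})|^{2(n-m)}$. Normalizing $\ket{\psi}+(\mathbf{U}\otimes I_{n})\ket{\psi}$ and tracing out $B$ produces a random density matrix $\rho_{A}$. Its eigenvalues $\lambda_{1},\dots,\lambda_{m}>0$ form the Bures-Hall ensemble~\cite{Hall98,Sarkar19}, with density
\begin{equation}\label{eq:BH}
f(\bm{\lambda})\propto\delta\left(1-\sum_{i=1}^{m}\lambda_{i}\right)\prod_{1\leq i<j\leq m}\frac{(\lambda_{i}-\lambda_{j})^{2}}{\lambda_{i}+\lambda_{j}}\prod_{i=1}^{m}\lambda_{i}^{\alpha},\qquad \alpha=n-m-\frac{1}{2}.
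\end{equation}
Two common measures of the entanglement between $A$ and $B$ are the quantum purity and the von Neumann entropy,
\begin{equation}
S_{\text{P}}=\tr\left(\rho_{A}^{2}\right)=\sum_{i=1}^{m}\lambda_{i}^{2},\qquad
S_{\text{vN}}=-\tr\left(\rho_{A}\ln\rho_{A}\right)=-\sum_{i=1}^{m}\lambda_{i}\ln\lambda_{i}.
\end{equation}

Their averages over the Hilbert-Schmidt ensemble are classical~\cite{Lubkin78,Page93,Foong94,Ruiz95}. For the Bures-Hall ensemble, the case $m=n$ was studied in Refs.~\cite{Sommers04,Osipov10}. On the basis of exact values in small dimensions, Sarkar and Kumar~\cite{Sarkar19} conjectured that for all $m\leq n$,
\begin{equation}\label{eq:P}
\E_{f}[S_{\text{P}}]=\frac{2n(2n+m)-m^{2}+1}{2n(2mn-m^2+2)}
\end{equation}
and
\begin{equation}\label{eq:vN}
\E_{f}[S_{\text{vN}}]=\psi_{0}\left(mn-\frac{m^2}{2}+1\right)-\psi_{0}\left(n+\frac{1}{2}\right),
\end{equation}
where $\psi_{0}=\Gamma'/\Gamma$.

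We know of three earlier proofs. The first, by Wei~\cite{Wei20}, integrates products of Meijer G-functions. These come from the one-point density that Forrester and Kieburg~\cite{Forrester16} obtained through the Cauchy-Laguerre biorthogonal ensemble~\cite{Bertola14}. The second, by Wei, Huang, and Wei~\cite{WHW26}, establishes Christoffel-Darboux formulas for the Cauchy-Laguerre kernels and deduces a recurrence in the order of the spectral moments. The third and simplest, by Huang, Wei, Wei, and Forrester~\cite{HWWF26}, avoids kernels. It writes a deformed partition function as a Pfaffian by the identities of Schur and de Bruijn, and invokes the B-Toda lattice equation for this Pfaffian. Linearizing that equation gives second-order difference equations in $m$, which are then solved. All three proofs work in an ensemble without the trace constraint and convert the result back.

The proof below needs only the integral Eq.~(\ref{eq:J}), which we derive from a partial fraction expansion and the mean of a beta distribution. We do not claim this integral as new. It is the Schur Pfaffian evaluation of the normalization constant in Ref.~\cite{Sarkar19}, carried out with arbitrary exponents (see also Refs.~\cite{Forrester16,FL18}). We obtain the spectral moments by shifting one exponent at a time. Sohail and Wei~\cite{SW26} used such a shift for the Bogoliubov-Kubo-Mori ensemble, and they suggested that the Bures-Hall average be likewise derived from the density alone. The step that we have not found in earlier work on these averages is the use of the sum rule Eq.~(\ref{eq:sum}), which makes it unnecessary to evaluate any sum.

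We prove Eqs.~(\ref{eq:P}) and~(\ref{eq:vN}) in the full generality of Ref.~\cite{Wei20}. From now on, $m\geq1$ is an integer, $\alpha>-1$ is any real number, and $n=m+\alpha+1/2$.

\section{Average Entropies from a Dirichlet Integral}

\subsection{Moment Formula and Sum Rule}

For a vector $\bm{x}=(x_{1},\dots,x_{m})$ with positive entries, write $|\bm{x}|=x_{1}+\dots+x_{m}$ and
\begin{equation}
Q(\bm{x})=\prod_{1\leq i<j\leq m}q(x_{i},x_{j}),\qquad q(x,y)=\frac{y-x}{y+x},
\end{equation}
where empty products equal $1$. The function $Q$ is bounded by $1$ in absolute value and is antisymmetric, so it vanishes when two entries coincide. It is also scale invariant: $Q(s\bm{x})=Q(\bm{x})$ for $s>0$. Let $\dd\sigma=\delta(1-|\bm{\lambda}|)\prod_{i}\dd\lambda_{i}$ be the flat measure on the simplex. We first show that for all $b_{1},\dots,b_{m}>0$,
\begin{equation}\label{eq:J}
J(\bm{b}):=\int Q(\bm{\lambda})\prod_{i=1}^{m}\lambda_{i}^{b_{i}-1}\dd\sigma=\frac{\Gamma(b_{1})\cdots\Gamma(b_{m})}{\Gamma(|\bm{b}|)}\,Q(\bm{b}).
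\end{equation}

Let $X_{1},\dots,X_{m}$ be independent gamma variables with densities $x^{b_{i}-1}\e^{-x}/\Gamma(b_{i})$. Recall that $\bm{X}/|\bm{X}|$ has the Dirichlet distribution $\Gamma(|\bm{b}|)\prod_{i}\big(\lambda_{i}^{b_{i}-1}/\Gamma(b_{i})\big)\dd\sigma$. By scale invariance, Eq.~(\ref{eq:J}) therefore says that
\begin{equation}\label{eq:EQ}
\E[Q(\bm{X})]=Q(\bm{b}).
\end{equation}
This is trivial for $m\leq1$. For $m=2$ it holds because $q(X_{1},X_{2})=1-2X_{1}/(X_{1}+X_{2})$, and the beta variable $X_{1}/(X_{1}+X_{2})$ has mean $b_{1}/(b_{1}+b_{2})$. For larger $m$ we use the expansion
\begin{equation}\label{eq:Schur}
Q(\bm{x})=\epsilon\,Q(\bm{x}')+\sum_{i=1}^{m-1}(-1)^{m-1-i}\,q(x_{i},x_{m})\,Q(\bm{x}'_{(i)}),\qquad\epsilon=\frac{1+(-1)^{m-1}}{2},
\end{equation}
where $\bm{x}'=(x_{1},\dots,x_{m-1})$, and $\bm{x}'_{(i)}$ is $\bm{x}'$ with $x_{i}$ deleted. At $\bm{x}=\bm{X}$, the factors $q$ and $Q$ in each summand involve disjoint sets of variables and are thus independent. By induction on $m$, taking the expectation of the right side just replaces $\bm{X}$ by $\bm{b}$. This gives Eq.~(\ref{eq:EQ}).

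Equation~(\ref{eq:Schur}) is a recursive form of Schur's Pfaffian identity~\cite{Schur11}, and it is proved by partial fractions. By continuity we may take the $x_{i}$ distinct. With all indices running over $1,\dots,m-1$, consider the rational function of $t$
\begin{equation*}
\prod_{i}q(x_{i},t)-\sum_{i}c_{i}\,q(x_{i},t),\qquad c_{i}=\prod_{j\neq i}q(x_{j},-x_{i})=\prod_{j\neq i}\frac{1}{q(x_{j},x_{i})}.
\end{equation*}
The choice of $c_{i}$ cancels the simple pole at $t=-x_{i}$, and the function is bounded at infinity, so it is constant. Each $q(x_{i},t)$ equals $1$ at $t=\infty$ and $-1$ at $t=0$. Averaging the values at these two points shows that the constant is $\epsilon$. Now set $t=x_{m}$ and multiply by $Q(\bm{x}')$. Since $c_{i}Q(\bm{x}')=(-1)^{m-1-i}Q(\bm{x}'_{(i)})$, we obtain Eq.~(\ref{eq:Schur}), and the proof of Eq.~(\ref{eq:J}) is complete.

We now apply this integral to the Bures-Hall ensemble. Put
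\begin{equation}\label{eq:a}
a_{k}=\alpha+k>0\quad(1\leq k\leq m),\qquad\text{so that}\qquad a_{m}=n-\frac{1}{2},\qquad d:=|\bm{a}|=mn-\frac{m^{2}}{2}.
\end{equation}
By the Vandermonde formula, the measure in Eq.~(\ref{eq:BH}) is proportional to $Q(\bm{\lambda})\det\big(\lambda_{i}^{a_{j}-1}\big)\dd\sigma$. Integrate a bounded symmetric function $F$ against it and expand the determinant. As $Q$ is antisymmetric, relabeling the variables shows that all $m!$ terms contribute equally. Hence
\begin{equation}
\E_{f}[F]=\frac{1}{J(\bm{a})}\int F(\bm{\lambda})\,Q(\bm{\lambda})\prod_{i=1}^{m}\lambda_{i}^{a_{i}-1}\dd\sigma,
\end{equation}
where $J(\bm{a})>0$ by Eq.~(\ref{eq:J}). Take $F=\sum_{k}\lambda_{k}^{s}$ with $s>0$, and let $\bm{e}_{k}$ be the $k$-th unit vector. Equation~(\ref{eq:J}) gives the moment formula
\begin{equation}\label{eq:M}
M(s):=\E_{f}\!\left[\sum_{k=1}^{m}\lambda_{k}^{s}\right]=\sum_{k=1}^{m}\frac{J(\bm{a}+s\bm{e}_{k})}{J(\bm{a})}=\sum_{k=1}^{m}w_{k}(s)\,g_{k}(s),
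\end{equation}
where
\begin{equation}\label{eq:wg}
w_{k}(s)=\frac{a_{k}}{d}\,\frac{Q(\bm{a}+s\bm{e}_{k})}{Q(\bm{a})},\qquad
g_{k}(s)=\frac{\Gamma(a_{k}+s)}{\Gamma(a_{k}+1)}\,\frac{\Gamma(d+1)}{\Gamma(d+s)}.
\end{equation}

The weights $w_{k}(s)$ may be negative, but they obey the sum rule
\begin{equation}\label{eq:sum}
\sum_{k=1}^{m}w_{k}(s)=1\qquad\text{for every }s>0.
\end{equation}
Indeed, the trace constraint $\sum_{k}\lambda_{k}=1$ gives $\sum_{k}J(\bm{b}+\bm{e}_{k})=J(\bm{b})$. By Eq.~(\ref{eq:J}), this reads
\begin{equation}\label{eq:branch}
\sum_{k=1}^{m}\frac{b_{k}}{|\bm{b}|}\,Q(\bm{b}+\bm{e}_{k})=Q(\bm{b}).
\end{equation}
Choosing $\bm{b}=\bm{a}/s$ and using the scale invariance of $Q$ yields Eq.~(\ref{eq:sum}). (With $-\bm{e}_{k}$ in place of $\bm{e}_{k}$, the rational identity Eq.~(\ref{eq:branch}) is known in combinatorics as the branching rule for the number of shifted standard tableaux~\cite{Thrall52,Macdonald95}.)

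\subsection{Average Quantum Purity}

The average purity is $M(2)$, and $g_{k}(2)=(a_{k}+1)/(d+1)$. For $k\leq m-2$, the vector $\bm{a}+2\bm{e}_{k}$ has two equal entries because $a_{k}+2=a_{k+2}$, so $w_{k}(2)=0$. Only $k=m$ and, if $m\geq2$, $k=m-1$ remain. Since $a_{m-1}+1=a_{m}$, the sum rule gives
\begin{equation}\label{eq:M2}
M(2)=\frac{a_{m}\big(1-w_{m}(2)\big)+(a_{m}+1)w_{m}(2)}{d+1}=\frac{a_{m}+w_{m}(2)}{d+1}.
\end{equation}
We have $a_{m}-a_{m-j}=j$ and $a_{m}+a_{m-j}=2n-1-j$, so the remaining weight is a telescoping product:
\begin{align}
w_{m}(2)&=\frac{a_{m}}{d}\prod_{j=1}^{m-1}\left(\frac{j+2}{j}\cdot\frac{2n-1-j}{2n+1-j}\right)\nonumber\\
&=\frac{2n-1}{m(2n-m)}\cdot\frac{m(m+1)}{2}\cdot\frac{(2n-m)(2n-m+1)}{2n(2n-1)}=\frac{(m+1)(2n-m+1)}{4n}.
\end{align}
Substituting this and Eq.~(\ref{eq:a}) into Eq.~(\ref{eq:M2}), we get
\begin{equation}
\E_{f}[S_{\text{P}}]=\frac{2n(2n-1)+(m+1)(2n-m+1)}{4n(d+1)}=\frac{2n(2n+m)-m^{2}+1}{2n(2mn-m^{2}+2)},
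\end{equation}
which is Eq.~(\ref{eq:P}).

\subsection{Average von Neumann Entropy}

As usual, $\E_{f}[S_{\text{vN}}]=-M'(1)$. Differentiation under the expectation is allowed because $\lambda^{s}\ln\lambda$ is bounded for $0<\lambda\leq1$ and $s\geq1/2$. The functions in Eq.~(\ref{eq:wg}) are smooth for $s>0$, and $g_{k}(1)=1$. Therefore Eq.~(\ref{eq:M}) gives
\begin{equation}
M'(1)=\sum_{k=1}^{m}w_{k}'(1)+\sum_{k=1}^{m}w_{k}(1)\,g_{k}'(1).
\end{equation}
The first sum vanishes, since by Eq.~(\ref{eq:sum}) it is the derivative of a constant. In the second sum, $w_{k}(1)=0$ for $k<m$ because $a_{k}+1=a_{k+1}$, and then $w_{m}(1)=1$ by Eq.~(\ref{eq:sum}). Thus
\begin{equation}
\E_{f}[S_{\text{vN}}]=-g_{m}'(1)=\psi_{0}(d+1)-\psi_{0}(a_{m}+1).
\end{equation}
With $d=mn-m^{2}/2$ and $a_{m}=n-1/2$, this is Eq.~(\ref{eq:vN}).

\begin{thebibliography}{99}

\bibitem{Hall98}
M. J. W. Hall, Random quantum correlations and density operator distributions, Phys. Lett. A \textbf{242}, 123 (1998).

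\bibitem{Sarkar19}
A. Sarkar and S. Kumar, Bures-Hall ensemble: Spectral densities and average entropies, J. Phys. A: Math. Theor. \textbf{52}, 295203 (2019).

\bibitem{Lubkin78}
E. Lubkin, Entropy of an $n$-system from its correlation with a $k$-reservoir, J. Math. Phys. \textbf{19}, 1028 (1978).

\bibitem{Page93}
D. N. Page, Average entropy of a subsystem, Phys. Rev. Lett. \textbf{71}, 1291 (1993).

\bibitem{Foong94}
S. K. Foong and S. Kanno, Proof of Page's conjecture on the average entropy of a subsystem, Phys. Rev. Lett. \textbf{72}, 1148 (1994).

\bibitem{Ruiz95}
J. S\'anchez-Ruiz, Simple proof of Page's conjecture on the average entropy of a subsystem, Phys. Rev. E \textbf{52}, 5653 (1995).

\bibitem{Sommers04}
H.-J. Sommers and K. \.Zyczkowski, Statistical properties of random density matrices, J. Phys. A: Math. Gen. \textbf{37}, 8457 (2004).

\bibitem{Osipov10}
V. A. Osipov, H.-J. Sommers, and K. \.Zyczkowski, Random Bures mixed states and the distribution of their purity, J. Phys. A: Math. Theor. \textbf{43}, 055302 (2010).

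\bibitem{Wei20}
L. Wei, Proof of Sarkar-Kumar's conjectures on average entanglement entropies over the Bures-Hall ensemble, J. Phys. A: Math. Theor. \textbf{53}, 235203 (2020).

\bibitem{Forrester16}
P. J. Forrester and M. Kieburg, Relating the Bures measure to the Cauchy two-matrix model, Commun. Math. Phys. \textbf{342}, 151 (2016).

\bibitem{Bertola14}
M. Bertola, M. Gekhtman, and J. Szmigielski, Cauchy-Laguerre two-matrix model and the Meijer-G random point field, Commun. Math. Phys. \textbf{326}, 111 (2014).

\bibitem{WHW26}
Linfeng Wei, Y. Huang, and Lu Wei, Spectral moments of Bures-Hall ensemble and applications to entanglement entropy, arXiv:2602.00955 (2026).

\bibitem{HWWF26}
Y. Huang, Linfeng Wei, Lu Wei, and P. J. Forrester, Difference equations of average entropies, arXiv:2608.27829 (2026).

\bibitem{FL18}
P. J. Forrester and S.-H. Li, Fox H-kernel and $\theta$-deformation of the Cauchy two-matrix model and Bures ensemble, arXiv:1811.03183 (2018).

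\bibitem{SW26}
Sohail and L. Wei, Average entropy of Bogoliubov-Kubo-Mori random state ensemble, arXiv:2606.17960 (2026).

\bibitem{Schur11}
I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, J. Reine Angew. Math. \textbf{139}, 155 (1911).

\bibitem{Thrall52}
R. M. Thrall, A combinatorial problem, Michigan Math. J. \textbf{1}, 81 (1952).

\bibitem{Macdonald95}
I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, Oxford, 1995), Sec. III.8.

\end{thebibliography}

\end{document}
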